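\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\oM}{\overline{M}}
\newcommand{\oF}{\overline{F}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
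\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Signed counts in arbitrary dimension]{Signed counts of rational curves in projective spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimensions two and three, Welschinger attached signs to the real rational curves through a set of points so that the total does not depend on the points. He asked whether this can be done in higher dimension. We answer the question for curves through points of $\PP^n$ and for signs that come from an orientation of the evaluation map. If $n\geq 4$ and at least one point is real, such signs can have a non-zero total only in degrees $1$, $n$ and $2n-1$, and they exist in these three degrees. In degree $2n-1$ we compute the total, together with its refinement in the Witt ring of any field of characteristic zero. In particular, at least $\binom{2n+3}{n+1}-3^{n+1}$ real rational curves of degree $2n-1$ pass through any $2n+4$ general points of $\RR\PP^n$.
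\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
Throughout, $F$ is a field of characteristic zero, $n\geq 2$, and $\PP^n$ is the space of lines in $V=F^{n+1}$. We take positive integers $d$ and $k$ with
\[(n-1)k=(n+1)d+n-3,\]
so that finitely many rational curves of degree $d$ pass through $k$ general points. In terms of $j=k-d-1$, this relation reads
\begin{equation}\label{eq:j}
k=2+\frac{(n+1)j}{2},\qquad d=1+\frac{(n-1)j}{2}.
\end{equation}
The values $j=0,2,4$ give $d=1,n,2n-1$.

For an \'etale $F$-algebra $A$ of degree $k$, put $Y=\Res_{A/F}\PP^n$. A \emph{configuration of type $A$} is a point $x\in Y(F)$. Over $\oF$ it becomes a $k$-tuple $(x_1,\dots,x_k)$ of points of $\PP^n$. The word \emph{general} means that this tuple lies in a suitable dense Zariski open set. For $F=\RR$ we write $A=\RR^r\times\CC^s$, so there are $r$ real points and $s$ conjugate pairs.

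The Witt ring of $F$ is $W(F)$, a diagonal form is written $\qf{a_1,\dots,a_m}$, and $\Tr_{K/F}\colon W(K)\to W(F)$ is the transfer given by the trace.

\subsection{Work of \cite{W1} and \cite{W2}}
The number of real rational curves through a real configuration varies with the configuration. Welschinger found signs for these curves whose sum does not vary, first on surfaces \cite{W1} and then on convex threefolds \cite{W2}. The sum is constant for a local reason. Two real curves that are born together have opposite signs, and a curve keeps its sign when it passes through a reducible curve. In other words, the evaluation map of the real Kontsevich space is relatively oriented outside a subset of codimension two of its target. The absolute value of the sum is a lower bound for the number of real curves.

Whether such invariants exist in higher dimension is a question raised by Welschinger, see the introduction of \cite{W2}.

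\subsection{Content of this paper}
We call an orientation of the above kind a \emph{sign rule} (Definition \ref{def:rule}). Section \ref{s:kont} constructs a candidate on the space of irreducible curves in $\PP^n$ and computes its behaviour along the boundary of the Kontsevich compactification. The outcome is Theorem \ref{thm:rules}. Let $n\geq4$, and assume that some point is real or that $n$ is even. For odd $j$, every sign rule has total zero. For even $j$, a sign rule exists if and only if $d\in\{1,n,2n-1\}$.

In degrees $1$ and $n$ there is only one curve to count. Degree $2n-1$ is the subject of Section \ref{s:grass}, where we replace the Kontsevich space by a Grassmannian. After extracting cube roots, curves through $2n+4$ points become lines on an intersection of $n+1$ diagonal cubics in $\PP^{2n+3}$. The remaining lines on this intersection are isolated and can be listed.

In Section \ref{s:count} we deduce Theorem \ref{thm:count}. Each curve $f$ of degree $2n-1$ through a general configuration of type $A$ has a weight $\epsilon(f)$, which is a square class in its field of definition $F(f)$, and
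\begin{equation}\label{eq:intro}
\sum_f\Tr_{F(f)/F}\qf{\epsilon(f)}=\sum_{i=0}^{n-1}w_{n-i}\,e_i(A),\qquad w_q=\binom{2q+3}{q+1}-3^{q+1}.
\end{equation}
The $e_i(A)\in W(F)$ are explicit invariants of the algebra $A$, with $e_0=1$.

\subsection{Relation with earlier work}
Solomon \cite{So} interpreted Welschinger's numbers through orientations of moduli spaces of discs. In higher dimension, Georgieva \cite{Ge} and Georgieva--Zinger \cite{GZ} obtained signed counts and lower bounds in odd-dimensional projective spaces when all constraints come in conjugate pairs. This is the one case left out of Theorem \ref{thm:rules}. Solomon and Tukachinsky \cite{ST} allow real points in odd dimension. Their invariants include correction terms coming from bounding chains, so they do not by themselves bound the number of real curves. We know of no earlier signed count of rational curves through real points of $\PP^n$, $n\geq4$, beyond the two degrees with a single curve.

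Counts of rational curves with values in quadratic forms were constructed for del Pezzo surfaces in \cite{KLSW}. We take from \cite{BRW} the idea of viewing such a count as an invariant of the algebra $A$, as well as the basis in which we expand it. For $n=2$, the right side of \eqref{eq:intro} is the trace form of $A$. Its signature is the classical count $8-2s$ of real rational cubics \cite{DK}.

The linear equations \eqref{eq:gale} for a curve through given points are a form of Gale duality \cite{EP}, and they also occur in twistor string theory \cite{Wi}. The real Euler number of a symmetric power is the one used in \cite{FK} and \cite{OT} to count lines on hypersurfaces. Its refinement to quadratic forms comes from \cite{KW} and \cite{BW}.

\subsection{Application}
Over $\RR$, formula \eqref{eq:intro} gives lower bounds that hold for every general configuration (Corollary \ref{cor:real}). When all points are real, the bound is $w_n$, and $w_n^{1/n}$ tends to $4$. The first values are as follows.
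\[
\begin{array}{c|c|c|c|c}
n&\text{degree}&\text{points}&\text{complex curves}&w_n\\ \hline
2&3&8&12&8\\
3&5&10&105&45\\
4&7&12&831&219\\
5&9&14&6363&987
\end{array}
\]
For $n=3$ and $s=0,\dots,5$, we get $45,29,17,9,5,5$, which are the known values for quintic space curves \cite{BG}. For $n=4$ and $s=0,\dots,6$, we get $219,129,71,37,19,9,-1$.

\section{Orientations of the Kontsevich compactification}\label{s:kont}

\subsection{Sign rules}
Let $\oM$ be the stack of genus zero stable maps $f\colon C\to\PP^n$ of degree $d$, with marked points indexed by $\Spec A$. It is a form of $\oM_{0,k}(\PP^n,d)$. It is smooth, proper and geometrically irreducible of dimension $nk$, and it has an evaluation map $\ev\colon\oM\to Y$. The open substack $M$ where $C$ is smooth is the complement of a normal crossing divisor \cite{FP}. For general $x$, the fiber $\ev^{-1}(x)$ is finite, reduced and contained in $M$. We put
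\[\omega_{\ev}=\omega_{\oM}\otimes\ev^*\omega_Y^{-1}.\]

\begin{definition}\label{def:rule}
Let $F=\RR$. A \emph{sign rule} consists of
\begin{enumerate}
\item a Zariski open subscheme $\cU\subset\oM$ containing $M$, such that $\ev(\oM\smallsetminus\cU)$ has codimension at least two in $Y$,
\item an orientation of the real line bundle $\omega_{\ev}$ on $\cU(\RR)$.
\end{enumerate}
\end{definition}

A sign rule gives each real curve through a general configuration a sign, namely that of the Jacobian of $\ev$. Over $U=Y\smallsetminus\ev(\oM\smallsetminus\cU)$ the map $\cU\to Y$ is proper. Also $U(\RR)$ is connected, because $Y(\RR)=(\RR\PP^n)^r\times(\CC\PP^n)^s$ is connected. The sum of the signs is therefore the degree of a proper relatively oriented map, and it does not depend on the configuration. We call it the \emph{total} of the sign rule.

For $d=1$, the map $\ev$ identifies $M$ with the complement of the diagonal, so there is a sign rule with total $1$. In the rest of this section we assume $d\geq2$. Then $j\geq1$ and $k\geq4$.

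\subsection{The relative canonical bundle}
Write $\Sigma=p_1+\dots+p_k$ for the divisor of marked points, and set
\[\cH=f^*\cO(1),\qquad \cL=\omega_C(\Sigma)\otimes\cH^{-1}.\]
The degree of $\cL$ is $j-1$. Let $\oM'\subset\oM$ be the open subscheme where the pointed curve is stable and $\cL$ has non-negative degree on every component. It contains $M$, and it is smooth over the moduli space $\oM_{0,A}$ of stable curves with points indexed by $\Spec A$.

On $\oM'$ we have $H^1(C,\cL)=0$. Since $\cH(-\Sigma)=\omega_C\otimes\cL^{-1}$ and $H^1(C,\cH)=0$, Serre duality gives an exact sequence of vector bundles
\begin{equation}\label{eq:res}
0\longrightarrow H^0(C,\cH)\longrightarrow\bigoplus_i\cH_{p_i}\longrightarrow H^0(C,\cL)^*\longrightarrow0.
\end{equation}
The last term has rank $j$.

\begin{lem}\label{lem:can}
On $\oM'$ there is a $\mathrm{GL}(V)$-equivariant isomorphism
\[\omega_{\ev}\simeq\omega_{\oM_{0,A}}\otimes(\det A)^{-1}\otimes(\det V)^{j}\otimes\big(\det H^0(C,\cL)\big)^{-(n+1)}.\]
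\end{lem}

\begin{proof}
By the Euler sequence, the tangent bundle of $\oM'$ relative to $\oM_{0,A}$ is $(V\otimes H^0(C,\cH))/\cO$, and $\ev^*T_Y=(V\otimes\bigoplus_i\cH_{p_i})/(A\otimes\cO)$. Take determinants and use \eqref{eq:res}.
\end{proof}

For the rest of this section, $F=\RR$. A non-empty fiber of the submersion $M(\RR)\to M_{0,A}(\RR)$ is the set of real points of $\PP(V\otimes H^0(C,\cH))$ that have no base point. The locus with a base point has codimension $n\geq2$. Hence these fibers are connected.

The next argument is the reflection argument that Mikhalkin used for curves of even degree in $\PP^3$ (see \cite{W2}).

\begin{prop}\label{prop:odd}
If $j$ is odd, every sign rule has total zero.
\end{prop}

\begin{proof}
By \eqref{eq:j}, the number $n+1$ is even. So the last factor in Lemma \ref{lem:can} is a square and has a canonical orientation. The other factors are constant along a fiber of $M(\RR)\to M_{0,A}(\RR)$. Since the fiber is connected, a sign rule restricts on it to an orientation of one fixed line.

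A reflection $g\in\mathrm{GL}(V)$ preserves the fiber and acts on this line by $(-1)^j=-1$. Thus $f$ and $gf$ have opposite signs. The totals computed at $x$ and at $gx$ are therefore opposite. They are also equal.
\end{proof}

\subsection{Orientation of the open part}\label{ss:theta}
From now on $j=2m$ is even. The bundle $\cL$ has odd degree, so $C\simeq\PP^1_\RR$ at each real point of $M$. Near such a point, choose a real coordinate $z$ on $C$ for which all $z_i=z(p_i)$ are finite. Choose also a non-zero real section $\sigma$ of $\cL$ that vanishes only at infinity. Dividing $dz_1\wedge\dots\wedge dz_k$ by a fixed invariant volume form on $\mathrm{PGL}_2$ gives a local generator of $\omega_{M_{0,k}}$. With $\mathbf 1_i$ denoting the primitive idempotents of $A\otimes\CC$, put
\[\theta=\frac{dz_1\wedge\dots\wedge dz_k}{\mathrm{vol}(\mathrm{PGL}_2)}\otimes(\mathbf 1_1\wedge\dots\wedge\mathbf 1_k)^{-1}\otimes(\sigma\wedge z\sigma\wedge\dots\wedge z^{j-1}\sigma)^{-(n+1)}.\]
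This expression is symmetric in the marked points. By Lemma \ref{lem:can}, it is a real local generator of $\omega_{\ev}$.

Replace $z$ by $(\alpha z+\beta)/(\gamma z+\delta)$ and $\sigma$ by $\lambda(\gamma z+\delta)^{j-1}\sigma$. Then $\theta$ is multiplied by
\[(\alpha\delta-\beta\gamma)^{k-(n+1)m(2m-1)}\cdot\lambda^{-(n+1)j}\cdot\Big(\prod_i(\gamma z_i+\delta)\Big)^{-2}.\]
The product over $i$ is real. All exponents are even, because $k=2+(n+1)m$. So the factor is positive, and $\theta$ defines an orientation of $\omega_{\ev}$ on $M(\RR)$. We call it the \emph{standard orientation}.

\subsection{Behaviour along the boundary}
Over $\CC$, the boundary divisor $D(I,d_1)$ is the closure of the locus of maps from $C_1\cup C_2$, where $C_1$ carries the points indexed by $I$ and has degree $d_1$. For $a=1,2$, let $k_a$ be the number of marked points on $C_a$, let $d_a$ be its degree, and put $j_a=k_a-d_a-1$. Then $j_a$ is the degree of $\cL$ on $C_a$, and $j_1+j_2=j-1$.

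\begin{lem}\label{lem:order}
Suppose that $k_1,k_2\geq2$ and $j_1,j_2\geq0$. The standard orientation extends across a general real point of $D(I,d_1)$ if and only if
\begin{equation}\label{eq:parity}
k_1+(n+1)\binom{j_1+1}{2}\quad\text{is even.}
\end{equation}
\end{lem}

\begin{proof}
The point lies in $\oM'$. Both components are real, since $j_1\neq j_2$. Near the point, choose $z$ so that it restricts to a coordinate on $C_2$ and $z=t\zeta$. Here $\zeta$ is a coordinate on $C_1$, and $t$ is a local equation of the divisor. Choose $\sigma$ so that it does not vanish identically on $C_2$. We compute the order of $\theta$ in $t$.

For $i\in I$ we have $z_i=t\zeta_i$. The collision of these points has codimension $k_1-1$ in $(\PP^1)^k$. Hence the first factor of $\theta$ vanishes to order $k_1-2$.

The sections of $\cL$ are the products $g(z)\sigma$, where $g$ has degree at most $j-1$ and vanishes to order $j_1$ along $C_1$. A basis is given by $t^{\max(j_1-a,0)}z^a\sigma$ for $0\leq a<j$. So the last factor of $\theta$ vanishes to order $(n+1)\binom{j_1+1}{2}$. The orientation defined by $\theta$ extends across $t=0$ exactly when the total order is even.
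\end{proof}

We say that a boundary divisor is \emph{contracted} if its image in $Y$ has codimension at least two. The set $\cU$ of a sign rule contains the general point of every boundary divisor that is not contracted.

\begin{prop}\label{prop:exist}
If $j=2$ or $j=4$, the standard orientation extends to a sign rule.
\end{prop}

\begin{proof}
We show that each boundary divisor is contracted or satisfies \eqref{eq:parity}. Number the components so that $j_1<j_2$. Then $j_1\leq0$, or else $j=4$ and $(j_1,j_2)=(1,2)$.

If some $d_a$ is zero, two of the $x_i$ coincide. This has codimension $n\geq2$. So assume $d_1,d_2\geq1$.

\emph{The case $j_1<0$.} Here $d_1\geq k_1$. Fix the second component, the point $f(C_1\cap C_2)$, and all the $x_i$. The first component then moves in a family of dimension at least
\[(n+1)d_1+n-3-(n-1)(k_1+1).\]
This is positive unless $d_1=k_1=1$. In that case the first component is a line through one of the $x_i$, and the node can move along $C_2$. So $\ev$ has positive-dimensional fibers on the divisor, which is therefore contracted.

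\emph{The case $j_1=0$.} If $k_1=2$, then \eqref{eq:parity} holds. Let $k_1\geq3$. The map $f|_{C_1}$ is the composition of a rational normal curve $C_1\to\PP^{d_1}$ with a linear map. The $d_1+2$ special points of $C_1$ go to a projective frame of $\PP^{d_1}$. Any other configuration of $d_1+2$ points of $\PP^1$ is sent to the same frame by a suitable rational normal curve. Thus the fibers of $\ev$ on the divisor have dimension at least $k_1-2>0$, and the divisor is contracted.

\emph{The case $(j_1,j_2)=(1,2)$.} Here $k=2n+4$. If $k_1\leq n$, then $k_1$ of the points lie in a $\PP^{k_1-2}$, which has codimension $n+2-k_1\geq2$. If $k_1\geq n+2$, then $k_2\leq n+2$ of the points lie in a $\PP^{k_2-3}$, which has codimension $2(n+3-k_2)\geq2$. If $k_1=n+1$, then \eqref{eq:parity} holds.
\end{proof}

\subsection{Divisors that are not contracted}
Let $\Sigma_a$ be the divisor of marked points on $C_a$. Put
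\[\chi_a=(n+1)d_a+n-3-(n-1)k_a.\]
Then $\chi_1+\chi_2=n-3$. If $C_a$ is immersed with normal bundle $N_a$, then $\chi_a=\chi(N_a(-\Sigma_a))$.

We use the following theorem of Sacchiero \cite{Sa}, see also \cite{Ra}. A general rational curve of degree at least $n$ in $\PP^n$ is immersed, and its normal bundle is \emph{balanced}: the degrees of its summands differ by at most one. The same is clearly true for a line.

\begin{lem}\label{lem:effective}
Suppose that, for $a=1,2$, we have $\chi_a\geq-1$ and either $d_a=1$ or $d_a\geq n$. Then $D(I,d_1)$ is not contracted.
\end{lem}

\begin{proof}
We find a point where the restriction of $\ev$ to the divisor has injective differential. Choose both components with balanced normal bundles, and let $y\in\PP^n$ be the image of the node. We have $-1\leq\chi_a\leq n-2$. If $\chi_a\geq0$, then
\[N_a(-\Sigma_a)\simeq\cO^{\chi_a}\oplus\cO(-1)^{n-1-\chi_a}.\]
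If $\chi_a=-1$, this bundle has no sections.

Consider the first order deformations of the $a$-th component, with its special points, that fix the $x_i$. They form an extension of $H^0(N_a(-\Sigma_a))$ by the tangent line of $C_a$ at the node. By the description of $N_a(-\Sigma_a)$, evaluation at the node embeds this space in $T_y\PP^n$. Its image $T_a$ has dimension $\max(\chi_a,0)+1$.

The kernel of the differential in question is $T_1\cap T_2$. Now $\dim T_1+\dim T_2\leq n$. After moving the second component by a general projective transformation that fixes $y$, the intersection is zero.
\end{proof}

\begin{prop}\label{prop:nogo}
Let $n\geq4$, and let $j\geq6$ be even. If $r\geq1$ or $n$ is even, there is no sign rule.
\end{prop}

\begin{proof}
Suppose that there is one. Its ratio to the standard orientation is a function $\nu\colon\pi_0(M(\RR))\to\{\pm1\}$.

The map $M(\RR)\to M_{0,A}(\RR)$ has connected fibers. So a component of $M(\RR)$ is determined by the cyclic order of the real marked points, together with the choice, in each conjugate pair, of the point that lies in the upper half plane.

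Let $I$ be invariant under conjugation. Let the points indexed by $I$ approach a real point of $C$, with $z_i=t\zeta_i$ as in Lemma \ref{lem:order}. The limiting two-component curve carries real maps of any bidegree $(d_1,d_2)$. If $D(I,d_1)$ is not contracted, then after a small perturbation we obtain a point of $D(I,d_1)\cap\cU(\RR)$. Crossing the divisor there replaces $t$ by $-t$. By Lemma \ref{lem:order}, the value of $\nu$ is preserved if \eqref{eq:parity} holds, and is reversed otherwise.

First take $k_1=2$ and $d_1=1$. Then $(\chi_1,\chi_2)=(0,n-3)$ and $d_2\geq n$, so the divisor is not contracted. Since $j_1=0$, condition \eqref{eq:parity} holds. These crossings exchange two adjacent real points, or the two points of a conjugate pair. Any two components of $M(\RR)$ are related by a sequence of such exchanges. Hence $\nu$ is constant.

Next take $k_1=n+4$ and $d_1=n+1$. An invariant set $I$ of this size exists by the assumption on $r$ and $n$. Now $(\chi_1,\chi_2)=(2,n-5)$ and $d_2\geq2n-3\geq n$, so the divisor is again not contracted. We have $j_1=2$, and $n+4+3(n+1)$ is odd. Hence $\nu$ takes both values, which is a contradiction.
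\end{proof}

\section{Grassmannian compactification in degree $2n-1$}\label{s:grass}

In this section $F$ is arbitrary, and
\[j=4,\qquad d=2n-1,\qquad k=2n+4.\]

\subsection{From lines to curves}
Let $G$ be the Grassmannian of two-dimensional subspaces $S\subset A$. We also write $S$ for the tautological bundle. Over $\oF$, the $k$ coordinates of $A\otimes\oF$ restrict to linear forms $\ell_1,\dots,\ell_k\in S^*$. Let $G^0\subset G$ be the open set where any two of them are linearly independent.

Lift a configuration $x$ to $v\in A\otimes V$, with geometric components $v_1,\dots,v_k$. The bundle $\cE=V\otimes\Sym^3S^*$ has rank $4n+4=\dim G$. It has a section
\[s_v=\sum_{i=1}^kv_i\otimes\ell_i^3,\]
which is defined over $F$. The zeros of $s_v$ are the lines on an intersection of $n+1$ cubics in $\PP(A)$.

The group $\mu_A=\Res_{A/F}\mu_3$ acts on $A$ by multiplication, hence on $G$ and on $\cE$, and it preserves $s_v$. The quotient $\mu_A/\mu_3$ acts freely on $G^0$.

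\begin{prop}\label{prop:open}
For general $x$, the zeros of $s_v$ in $G^0$ are transverse. They form a torsor under $\mu_A/\mu_3$ over $\ev^{-1}(x)$.
\end{prop}

\begin{proof}
On $G^0$ the cubes $\ell_i^3$ span $\Sym^3S^*$. So the sections $s_v$ generate $\cE$ there, and a general one is transverse.

Given a geometric point $S$ of $G^0$, let $C$ be the space of lines in $S^*$, with marked points $p_i=[\ell_i]$. Put $\cL=\cO_C(3)$ and $\cH=\omega_C(\Sigma)\otimes\cL^{-1}$. Then $H^0(C,\cL)^*=\Sym^3S^*$, and the residue identifies $\cH_{p_i}$ with the line spanned by $\ell_i^3$. By \eqref{eq:res}, the vectors $v_i\otimes\ell_i^3$ are the values of a section of $V\otimes\cH$ if and only if $s_v(S)=0$. This section is then unique. It has no base point, since by a dimension count no rational curve of degree less than $d$ contains $k$ general points. So it defines a point of $\ev^{-1}(x)$. The construction is Galois equivariant and $\mu_A$-invariant.

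Conversely, let $f\in\ev^{-1}(x)$. Choose a cube root $\cN$ of $\cL$, and put $S=H^0(C,\cN)$. The value of $f$ at $p_i$ has the form $v_i\otimes\ell_i^3$, where $\ell_i\in\cN_{p_i}^{-1}\subset S^*$ is non-zero and unique up to $\mu_3$. The $\ell_i$ embed $S$ in $\oF^k$ as a zero of $s_v$. Two choices of the $\ell_i$ give the same subspace exactly when they differ by a common cube root of unity.
\end{proof}

In coordinates, write $\ell_i=a_i(X+z_iZ)$ for a basis $X,Z$ of $S^*$, and put $c_i=a_i^3$. The equation $s_v(S)=0$ and the corresponding curve are
\begin{equation}\label{eq:gale}
\sum_ic_iz_i^a\,v_i=0\quad(0\leq a\leq3),\qquad f(z)=\sum_ic_iv_i\prod_{l\neq i}(z-z_l).
\end{equation}

\subsection{Zeros on the boundary}
A \emph{halving} is an unordered partition of $\{1,\dots,k\}$ into two sets $I_1,I_2$ of size $n+2$. The halvings form a finite \'etale $F$-scheme $H$ of degree $\binom{2n+3}{n+1}$. At a point of $H$ with residue field $K$, the two halves define a quadratic \'etale $K$-algebra $D\subset A\otimes K$. We write $D=K[\sqrt\delta]$.

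For general $x$, each half carries a linear relation $\sum_{i\in I_b}c_iv_i=0$ that is unique up to a scalar, and all the $c_i$ are non-zero. Choose cube roots $a_i$ of the $c_i$. Let $\sigma_b\in\oF^k$ have coordinates $a_i$ on $I_b$ and zero elsewhere. The plane spanned by $\sigma_1$ and $\sigma_2$ is a zero of $s_v$. We call it a \emph{join}. The joins over a point of $H$ form a torsor under $\mu_A/\mu_D$, where $\mu_D=\Res_{D/K}\mu_3$.

\begin{lem}\label{lem:joins}
For general $x$, every zero of $s_v$ outside $G^0$ is a join.
\end{lem}

\begin{proof}
Stratify $G$ by the set of non-zero $\ell_i$ and its partition into classes of proportional forms. A stratum with $p$ non-zero forms in $q\geq2$ classes has dimension $p+q-4$. At a point of it, the $\ell_i^3$ span a space of dimension $\min(q,4)$. So the vanishing of $s_v$ at that point imposes $(n+1)\min(q,4)$ linear conditions on $v$. A general $s_v$ can therefore vanish somewhere on the stratum only if
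\[p+q-4\geq(n+1)\min(q,4).\]
Recall that $q\leq p\leq2n+4$. For $q\geq4$, the inequality forces $p=q=k$, and the stratum is $G^0$. For $q=3$ it cannot hold. For $q=2$, each of the two classes carries a non-trivial linear relation among the $v_i$, so each has at least $n+2$ elements. The classes thus form a halving, and the zero is a join.
\end{proof}

\subsection{Orientation and Euler number}
Consider the line bundle
\[\cK=(\det S^*)^{2n+1}\otimes(\det A)^{-1}.\]
Let $\sigma_1,\sigma_2$ be a local basis of $S$, with dual basis $X,Z$. Complete it by $q_1,\dots,q_{2n+2}$ to a basis of $A$. This gives a basis
\[X\otimes q_1,\ Z\otimes q_1,\ X\otimes q_2,\ Z\otimes q_2,\ \dots\]
of $T_G=S^*\otimes(A/S)$. It also gives a basis of $\cE$, made of $n+1$ blocks $(X^3,X^2Z,XZ^2,Z^3)$, and a generator
\[\kappa=(X\wedge Z)^{2n+1}\otimes(\sigma_1\wedge\sigma_2\wedge q_1\wedge\dots\wedge q_{2n+2})^{-1}\]
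of $\cK$. We define an isomorphism
\begin{equation}\label{eq:orient}
\Hom(\det T_G,\det\cE)\simeq\cK^{\otimes2}
\end{equation}
by sending the map that matches the two bases to $\kappa^2$.

This is independent of the choices. A change of $X,Z$ with determinant $u$ multiplies that map by $u^{4n+4}$ and $\kappa$ by $u^{2n+2}$. A change of the $q_i$ with determinant $u$ multiplies them by $u^{-2}$ and $u^{-1}$.

At a transverse zero $S$ of a section of $\cE$, the Jacobian defines, through \eqref{eq:orient}, a square class $J(S)$ in the residue field $F(S)$. We use two results on Euler numbers of relatively oriented bundles on smooth proper varieties, from \cite{KW} and \cite{BW}. First, the sum of the forms $\Tr_{F(S)/F}\qf{J(S)}$ over all zeros does not depend on the transverse section. Second, suppose that the variety is smooth and proper over $\ZZ$, and that the bundle and its orientation are defined over $\ZZ$. Then the class of this sum in $W(F)$ is the integer given by the real Euler number.

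\begin{lem}\label{lem:euler}
For every transverse section of $\cE$, we have
\[\sum_S\Tr_{F(S)/F}\qf{J(S)}=3^{n+1}\quad\text{in }W(F).\]
\end{lem}

\begin{proof}
The data $G$, $\cE$ and \eqref{eq:orient} depend only on the vector space underlying $A$, so they are defined over $\ZZ$. It remains to compute the real Euler number.

Let $X,Z$ be an orthonormal basis of $S^*$. Then $\Sym^3S^*$ is the sum of two planes, with bases
\[(X^3-3XZ^2,\ 3X^2Z-Z^3)\qquad\text{and}\qquad(X^3+XZ^2,\ X^2Z+Z^3).\]
Rotations act on them with weights $3$ and $1$. The four vectors have determinant $16$ in the monomial basis. Hence the Euler classes, with twisted coefficients, satisfy $\eu(\Sym^3S^*)=3\eu(S^*)^2$ modulo torsion.

Finally, $2n+2$ independent linear forms on $A$ give a section of $(S^*)^{2n+2}$ with a single zero, which is positive. So $\eu(S^*)^{2n+2}$ has degree $1$.
\end{proof}

\begin{lem}\label{lem:joinweight}
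For general $x$, every join is a transverse zero of $s_v$, and its class $J$ is $\delta^{n+1}$.
\end{lem}

\begin{proof}
Over $\oF$ we have $A/S=Q_1\oplus Q_2$, where $Q_b=\oF^{I_b}/\oF\sigma_b$. Define
\[B_b\colon Q_b\to V\otimes\oF,\qquad (y_i)\mapsto3\sum_{i\in I_b}a_i^2y_iv_i.\]
It is an isomorphism, because the relation among the $v_i$, $i\in I_b$, is unique. The derivative of $s_v$ sends $\ell\otimes y$ to $B_1(y)\otimes\ell X^2$ for $y\in Q_1$, and to $B_2(y)\otimes\ell Z^2$ for $y\in Q_2$. So it is invertible.

Let the $q_i$ be a basis of $Q_1$ followed by a basis of $Q_2$. Each matrix $B_b$ occurs twice in the derivative, and the Jacobian is $\rho^2$ with
\[\rho=\det B_1\cdot\det B_2\cdot\kappa.\]
The element $\rho$ of $\cK$ does not depend on the bases of $Q_1$ and $Q_2$, nor on the scaling of $\sigma_1$ and $\sigma_2$. Exchanging the two halves multiplies it by
\[(-1)^{2n+1}\cdot(-1)\cdot(-1)^{(n+1)^2}=(-1)^{n+1}.\]
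Hence $(\sqrt\delta)^{n+1}\rho$ is defined over the residue field of the join, and the lemma follows.
\end{proof}

\subsection{The weight of a curve}
The isomorphism \eqref{eq:orient} is $\mu_A$-equivariant. The diagonal subgroup $\mu_3$ acts on $\cK$ with weight $-6(n+1)$, hence trivially. So $\cK$ and the Jacobian of $s_v$ descend along the torsor of Proposition \ref{prop:open}. This gives a square class $J(f)$ in $F(f)$ for each closed point $f$ of $\ev^{-1}(x)$.

This class does not depend on the lift $v$ of $x$. Indeed, two lifts differ by a unit of $A$. This unit becomes a cube over an extension of odd degree, and multiplication by its cube root then identifies the two sections. Square classes inject under extensions of odd degree.

\begin{definition}\label{def:weight}
The \emph{weight} of $f$ is $\epsilon(f)=-3J(f)\in F(f)^\times/F(f)^{\times2}$.
\end{definition}

\begin{lem}\label{lem:compare}
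Let $F=\RR$. Up to one overall sign, the weights of the real curves are the signs given by the standard orientation.
\end{lem}

\begin{proof}
A torsor of odd degree has a real point, so a real curve $f$ comes from a real zero $S$. By \eqref{eq:res} and the proof of Lemma \ref{lem:can}, the Jacobian of $\ev$ with respect to $\theta$ is the Jacobian of the equations \eqref{eq:gale} in the variables $(\log c_i,z_i)$, taken modulo $\mathrm{GL}_2$.

Up to a constant, $J(S)$ is the Jacobian of the same equations in the variables $(a_i,a_iz_i)$, again modulo $\mathrm{GL}_2$. We have
\[da_i\wedge d(a_iz_i)=\tfrac13a_i^2\,d\log c_i\wedge dz_i.\]
So the two Jacobians differ by a constant times the square of the real number $\prod_ia_i$.
\end{proof}

\section{Counting the curves}\label{s:count}

\subsection{Witt invariants}
We need three standard facts.
\begin{enumerate}
\item[(a)] If $K/F$ has odd degree, then $W(F)\to W(K)$ is injective \cite[Chapter VII]{Lam}.
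\item[(b)] A form of odd rank is not a zero divisor in $W(F)$ \cite[Chapter VIII]{Lam}.
\item[(c)] A \emph{Witt invariant} assigns an element of $W(F)$ to each \'etale algebra of degree $k$ over each field $F$ of characteristic zero, compatibly with field extensions. For even $k$, a Witt invariant that vanishes on all products of quadratic algebras is zero \cite[Theorem 29.1]{GMS}.
\end{enumerate}

The trace form of a quadratic algebra $D=F[\sqrt\delta]$ is $t_D=\qf{2,2\delta}$. Since $2\qf2=2$, we have
\[t_D^2=2t_D,\qquad\qf\delta t_D=t_D.\]

Put $p=n+2$, so that $k=2p$. Let $A=D_1\times\dots\times D_p$ be a product of quadratic algebras, with trace forms $t_1,\dots,t_p$. By \cite[Section 2]{BRW}, the elementary symmetric polynomials in the $t_l$ extend to Witt invariants of all \'etale algebras of degree $k$. Taking integer linear combinations, we obtain Witt invariants $e_i$ such that, on these products,
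\[e_i(A)=\sum_{|L|=i}\ \prod_{l\in L}(t_l-2).\]
For example, $e_1(A)$ is the trace form of $A$ minus $k$.

\subsection{Trace forms of torsors}
For a finite \'etale group scheme $\mu$ of odd order, let $\tau(\mu)\in W(F)$ be the trace form of its algebra of functions. A $\mu$-torsor has a point of odd degree. By (a), its trace form is also $\tau(\mu)$. The projection formula then gives $\tau(\mu)=\tau(\mu')\tau(\mu/\mu')$ for a subgroup $\mu'$ of a commutative $\mu$. We put $\tau_A=\tau(\mu_A)$. This form has odd rank.

\begin{lem}\label{lem:tau}
We have $\tau(\mu_3)=\qf3$. For a quadratic algebra $D$, we have $\tau_D\cdot(1+t_D)=3$.
\end{lem}

\begin{proof}
We use $\qf{1,2}=\qf{3,6}$. First, $\tau(\mu_3)=\qf{1,2,-6}=\qf3$. The group $\mu_D/\mu_3$ has function algebra $F\times F[\sqrt{-3\delta}]$, so its trace form is $\qf{3,6,-6\delta}$. Therefore
\[\tau_D=\qf{1,2,-2\delta}=1+2\qf2-t_D=3-t_D.\]
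Finally, $(3-t_D)(1+t_D)=3$ because $t_D^2=2t_D$.
\end{proof}

The joins will contribute through the Witt invariant
\[\Theta(A)=\Tr_{H/F}\big(\qf\delta^{n+1}+t_D\big),\]
where $D$ is the quadratic algebra over the scheme $H$ of halvings. Recall that $w_q=\binom{2q+3}{q+1}-3^{q+1}$.

\begin{lem}\label{lem:identity}
For every \'etale algebra $A$ of degree $2n+4$,
\[\tau_A\,\Theta(A)-3^{n+2}=3\,\tau_A\sum_{i=0}^{n-1}w_{n-i}\,e_i(A).\]
\end{lem}

\begin{proof}
By (c), we may assume $A=D_1\times\dots\times D_p$ with $D_l=F[\sqrt{\delta_l}]$. Below, a division by $2$ is always performed in a polynomial ring over $\ZZ$, before evaluating in $W(F)$. Put $t_L=\prod_{l\in L}t_l$ and $[p]=\{1,\dots,p\}$.

By Lemma \ref{lem:tau},
\begin{equation}\label{eq:one}
3^p=\tau_A\prod_l(1+t_l)=\tau_A\sum_{i=0}^p3^{p-i}e_i.
\end{equation}

The form $P=\Tr_{H/F}(t_D)$ is the trace form of the scheme of subsets of size $p$. Sort these subsets by the set $L$ of pairs that they meet in exactly one point. This gives
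\[P=\sum_L\binom{p-|L|}{(p-|L|)/2}t_L,\]
where only the $L$ with $p-|L|$ even occur. So $P$ is the coefficient of $u^p$ in
\[\prod_l(1+t_lu+u^2)=\prod_l\big((1+u)^2+(t_l-2)u\big),\]
that is,
\begin{equation}\label{eq:two}
P=\sum_{i=0}^p\binom{2p-2i}{p-i}e_i.
\end{equation}

We claim that
\begin{equation}\label{eq:three}
\Tr_{H/F}\big(\qf\delta^{p-1}\big)=\tfrac12(P-e_p).
\end{equation}
Sort the halvings by $L$ in the same way. If $L\neq[p]$, the two halves are distinguished by the pairs that they contain. So $\delta$ is a square, and the contribution is $\frac12\binom{p-|L|}{(p-|L|)/2}t_L$. It remains to show that $L=[p]$ contributes $\frac12(t_{[p]}-e_p)$.

This part of $H$ is obtained by adjoining $\sqrt{\delta_1\delta_l}$ for $l=2,\dots,p$, and on it $\delta=\delta_1$. With $y_l=\qf{\delta_l}$, its contribution is
\[\qf2^{p-1}y_1^{p-1}\prod_{l\geq2}(1+y_1y_l)=\qf2^{p-1}\sum_{|L'|\equiv p-1\ (2)}\ \prod_{l\in L'}y_l.\]
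The last sum equals
\[\tfrac12\Big(\prod_l(y_l+1)-\prod_l(y_l-1)\Big)=\sum_{L'\neq[p]}(-2)^{p-1-|L'|}\prod_{l\in L'}(1+y_l).\]
We have $t_l=\qf2(1+y_l)$ and $2\qf2=2$. So the contribution is
\[\sum_{L'\neq[p]}(-2)^{p-1-|L'|}t_{L'}=\tfrac12(t_{[p]}-e_p).\]
This proves \eqref{eq:three}.

By \eqref{eq:two} and \eqref{eq:three},
\[\Theta(A)-\sum_{i=0}^p3^{p-i}e_i=\sum_{i=0}^{p-1}\left(\frac32\binom{2p-2i}{p-i}-3^{p-i}\right)e_i=3\sum_{i=0}^{n+1}w_{n-i}\,e_i.\]
Since $w_0=w_{-1}=0$, the lemma follows on multiplying by $\tau_A$ and using \eqref{eq:one}.
\end{proof}

\subsection{Main theorems}

\begin{thm}\label{thm:count}
Let $F$ be a field of characteristic zero, let $n\geq2$, and let $A$ be an \'etale $F$-algebra of degree $2n+4$. For every general configuration $x$ of type $A$ in $\PP^n$,
\[\sum_f\Tr_{F(f)/F}\qf{\epsilon(f)}=\sum_{i=0}^{n-1}w_{n-i}\,e_i(A)\quad\text{in }W(F),\]
where $f$ runs over the rational curves of degree $2n-1$ through $x$. The number of these curves over $\oF$ is
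\[\frac13\left(\sum_{i=0}^{n+1}\binom{n+1}{i}\frac{2^i}{i+1}\binom{2i}{i}-\binom{2n+3}{n+1}\right).\]
\end{thm}

\begin{proof}
Denote the left side of the first formula by $N(x)$. By Proposition \ref{prop:open} and Lemmas \ref{lem:joins} and \ref{lem:joinweight}, the section $s_v$ is transverse. We apply Lemma \ref{lem:euler} to it.

The zeros over a curve $f$ form a torsor under $\mu_A/\mu_3$, whose trace form is $\qf3\tau_A$. Their class $J$ is pulled back from $F(f)$. So the zeros in $G^0$ contribute
\[\tau_A\sum_f\Tr_{F(f)/F}\qf{3J(f)}=-\tau_AN(x).\]

The joins over a point of $H$ have trace form $\tau'=\tau(\mu_A/\mu_D)$. We have $\tau'\tau_D=\tau_A$, so Lemma \ref{lem:tau} gives $3\tau'=\tau_A(1+t_D)$. By Lemma \ref{lem:joinweight}, three times the contribution of all joins is
\[\tau_A\Tr_{H/F}\big(\qf\delta^{n+1}(1+t_D)\big)=\tau_A\,\Theta(A).\]

Hence $3^{n+2}=-3\tau_AN(x)+\tau_A\Theta(A)$. By Lemma \ref{lem:identity},
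\[3\tau_A\Big(N(x)-\sum_{i=0}^{n-1}w_{n-i}\,e_i(A)\Big)=0.\]
The form $3\tau_A$ has odd rank, so it can be cancelled by (b). This proves the first formula.

For the second, let $\gamma_1,\gamma_2$ be the Chern classes of $S^*$. The top Chern class of $\cE$ is $\big(9\gamma_2(2\gamma_1^2+\gamma_2)\big)^{n+1}$. The degree of $\gamma_1^{2i}\gamma_2^{2n+2-i}$ on $G$ is the Catalan number $\frac1{i+1}\binom{2i}{i}$. Each curve accounts for $3^{2n+3}$ zeros of $s_v$, and each of the $\binom{2n+3}{n+1}$ halvings accounts for $3^{2n+2}$. The formula follows.
\end{proof}

\begin{cor}\label{cor:real}
Consider a general real configuration of $2n+4$ points of $\PP^n$ with $s$ conjugate pairs. The real rational curves of degree $2n-1$ through it, counted with the signs $\epsilon(f)$, have total
\[W_{n,s}=\sum_{i=0}^{n-1}(-2)^i\binom si\,w_{n-i}.\]
So there are at least $|W_{n,s}|$ of them. If all the points are real, there are at least $\binom{2n+3}{n+1}-3^{n+1}$.
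\end{cor}

\begin{proof}
Take signatures in Theorem \ref{thm:count}. A non-real curve contributes zero. The signature of $t_D-2$ is $0$ for $D=\RR^2$ and $-2$ for $D=\CC$. So $e_i(A)$ has signature $(-2)^i\binom si$.
\end{proof}

\begin{thm}\label{thm:rules}
Let $n\geq4$, and consider rational curves of degree $d$ in $\PP^n$ through $r$ real points and $s$ conjugate pairs, where $r+2s=k$. Assume that $r\geq1$ or that $n$ is even.
\begin{enumerate}
\item If $j$ is odd, every sign rule has total zero.
\item If $j$ is even, a sign rule exists if and only if $d\in\{1,n,2n-1\}$.
\item In degrees $1$ and $n$, the total is $\pm1$. In degree $2n-1$, the sign rule is unique on $M(\RR)$ up to an overall sign, and its total is $\pm W_{n,s}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:odd}. Part (2) follows from Propositions \ref{prop:exist} and \ref{prop:nogo}, together with the trivial case $d=1$.

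There is one line through two points, and one rational normal curve through $n+3$ general points. In degree $2n-1$, the divisors with $k_1=2$ and $d_1=1$ satisfy Lemma \ref{lem:effective}, since $d_2=2n-2\geq n$. As in the proof of Proposition \ref{prop:nogo}, the ratio of any sign rule to the standard orientation is then constant. Now apply Lemma \ref{lem:compare} and Corollary \ref{cor:real}.
\end{proof}

\begin{rem}
Theorem \ref{thm:rules} concerns sign rules in the sense of Definition \ref{def:rule}. In the remaining degrees, it does not exclude lower bounds obtained in another way, for example from parity or from cancellations between distinct reducible curves through the same configuration.
\end{rem}

\end{document}
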